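\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\p{{\mathbb P}}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\F{{\mathbb F}}
\newcommand\T{{\mathbb T}}
\newcommand\Gm{{\mathbb G}_m}
\newcommand\Ga{{\mathbb G}_a}
\newcommand\bA{{\mathbf A}}
\newcommand\bG{{\mathbf G}}
\newcommand\bH{{\mathbf H}}
\newcommand\bS{{\mathbf S}}
\newcommand\OO{{\mathcal O}}
\newcommand\QQ{{\mathcal Q}}
\newcommand\RR{{\mathcal R}}
\newcommand\kb{{\bar k}}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\PGL}{PGL}
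\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{R}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Nrd}{Nrd}
\newcommand\bp{\Bir(\p^2_k)}

\title[Borel subgroups over an arbitrary field]{Borel subgroups of the plane Cremona group over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Furter and Hed\'en have classified the Borel subgroups of the complex plane Cremona group. We classify the Borel subgroups of $\bp$ up to conjugation for every field $k$, perfect or not. They form three families: groups attached to a conic over $k(y)$ with a point of degree at most two, affine groups of quadratic extensions of $k$, and certain commutative algebraic groups of dimension two. Over an algebraically closed field, the complex list remains valid exactly when the characteristic is not $2$. Over $\R$, there are ten conjugacy classes of nonabelian Borel subgroups. We also show that $\Bir(\p^n_k)$ has infinitely many conjugacy classes of Borel subgroups for every infinite field $k$ and every $n\ge2$.
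\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a linear algebraic group over an algebraically closed field, the maximal closed connected solvable subgroups, called Borel subgroups, form a single conjugacy class. The Cremona group $\Bir(\p^n_k)$ carries a Zariski topology \cite{Dem,Ser}, recalled in Section~\ref{s:top}, and Popov \cite{Pop} used it to define Borel subgroups in the same way. He showed that the triangular group $\mathcal B_n$ is one of them, and conjectured that there are other conjugacy classes for $n\geq 5$. The complex plane was settled by Furter and Hed\'en \cite{FH}.

\begin{theorem}[Furter--Hed\'en]\label{t:FH}
Up to conjugation, the Borel subgroups of $\Bir(\p^2_\C)$ are $\mathcal B_2=\Aff_1(\C(y))\rtimes\Aff_1(\C)$, one group of derived length $2$, and one abelian group for each hyperelliptic curve of genus at least $1$.
\end{theorem}

Regeta, Urech and van Santen \cite{RUS} then proved that nonconjugate Borel subgroups exist for all $n\ge2$ and that $\mathcal B_n$ is characterised by its derived length. Their ground field is uncountable, algebraically closed and of characteristic zero. Borel subgroups of groups of \emph{biregular} automorphisms are studied in any characteristic in \cite{CKRS}. Over nonclosed fields, the \emph{algebraic} subgroups of $\bp$ are studied in \cite{SZ} and \cite[Theorem F]{BFSZ}. We know of no earlier classification of the Borel subgroups of $\bp$ in positive characteristic or over a nonclosed field.

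In this paper we remove every assumption on the field from Theorem~\ref{t:FH}. Over a finite field the topology is discrete and the only Borel subgroup is trivial. So from now on $k$ is an arbitrary infinite field. Field extensions are never assumed separable, and ``rational'' means rational over $k$. The statement involves three constructions.

Set $K=k(y)$. A \emph{marked conic} is a pair $(C,L)$, where $C$ is a smooth conic over $K$ whose function field is purely transcendental over $k$, and $L$ is the residue field of a closed point $P\in C$ of degree $1$ or $2$. The possible conics are given by Theorem~\ref{t:min}(2), and $L$ determines $P$ up to $\Aut(C)$. Identify $K(C)$ with $k(\p^2)$, and let $N(C,L)\subseteq\bp$ be the group of transformations preserving $K$ and $P$. By Lemma~\ref{l:conic}, restriction to $K$ is a surjection
\[ \pi\colon N(C,L)\longrightarrow \Gamma(C,L):=\{h\in\PGL_2(k),\ h^*C\simeq C \text{ and } h^*L\simeq L \text{ over }K\}, \]
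whose kernel contains, with index at most $2$, the group
\[ I:=\Aff_1(K)\ \text{ if }L=K,\qquad I:=\T_L:=L^*/K^*\ \text{ if }L\ne K. \]
Let $H$ be a Borel subgroup of $\Gamma(C,L)$, for the topology induced by the Zariski topology of $\PGL_2(k)$. We consider the neutral component
\[ B(C,L,H):=\pi^{-1}(H)^\circ. \]
It contains $I$ and maps onto $H$ (Proposition~\ref{p:B}), so its index in $\pi^{-1}(H)$ is at most~$2$.

Secondly, if $\ell/k$ is a quadratic field extension, the group $\Aff_1(\ell)$ of maps $z\mapsto\lambda z+\mu$ acts on the affine plane $\ell\simeq k^2$.

Thirdly, let $\bA$ be a commutative algebraic $k$-group which is a rational surface. Then $\bA(k)$ embeds in $\Bir(\bA)\simeq\bp$ by translations. We call $\bA$ \emph{primitive} if it has no rational subgroup of dimension $1$. Unless $k$ is imperfect of characteristic $2$ or $3$, the primitive groups are the two-dimensional tori with no one-dimensional subtorus (Remark~\ref{r:prim}).

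\begin{theorem}[Main Theorem]\label{t:main}
Let $k$ be an infinite field. The Borel subgroups of $\bp$ are exactly the conjugates of the following groups:
\begin{enumerate}
\item $B(C,L,H)$, where $(C,L)$ is a marked conic and $H$ is a Borel subgroup of $\Gamma(C,L)$;
\item $\Aff_1(\ell)$, where $\ell/k$ is a quadratic field extension;
\item $\bA(k)$, where $\bA$ is a primitive group.
\end{enumerate}
Every connected solvable subgroup lies in a Borel subgroup. Groups of different families are not conjugate. Two groups of family $(1)$ are conjugate if and only if an element of $\PGL_2(k)$ carries one triple $(C,L,H)$ to the other, $C$ and $L$ being taken up to $K$-isomorphism. In families $(2)$ and $(3)$, the conjugacy classes correspond to the $k$-isomorphism classes of $\ell$ and of $\bA$.
\end{theorem}

Here are two special cases.

\begin{corollary}\label{c:closed}
If $k$ is algebraically closed, the conjugacy classes of Borel subgroups of $\bp$ are those of the following table. In the last line there is one class for each elliptic or hyperelliptic curve $\Lambda$, up to isomorphism.
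\end{corollary}

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$\operatorname{char}k$ & $L$ & Borel subgroup & Derived length\\
\hline
any & $K$ & $\mathcal B_2$ & $4$\\
$2$ & $k(s)$, $y=s^2$ & $\T_L\rtimes\{s\mapsto\lambda s+\mu\}$ & $3$\\
$2$ & $k(s)$, $y=s^2+s$ & $\T_L\rtimes\{s\mapsto s+\mu\}$ & $2$\\
$\ne2$ & $k(s)$, $y=s^2$ & $\T_L\rtimes\{s\mapsto\lambda s\}$ & $2$\\
any & $k(\Lambda)$, genus $\ge1$ & $\T_L$ & $1$\\
\hline
\end{tabular}
\end{center}

\begin{corollary}\label{c:real}
The group $\Bir(\p^2_\R)$ has exactly ten conjugacy classes of nonabelian Borel subgroups. One of them is the class of the group of direct similarities of the Euclidean plane.
\end{corollary}

The next consequence gives Popov's conjecture, in the stronger form proposed in \cite{FH}, in every characteristic.

\begin{corollary}\label{c:higher}
For every infinite field $k$ and every $n\ge2$, the group $\Bir(\p^n_k)$ has infinitely many conjugacy classes of Borel subgroups.
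\end{corollary}

The proof in \cite{FH} uses the uncountability of $\C$, Lie algebras, and Urech's description of solvable subgroups. We use none of these. From \cite{FH} we keep the comparison between the topology of $\bp$ and the Zariski topology over $k(y)$. From \cite{RUS} we take the idea of studying the invariants of the last derived subgroup. The two main external inputs are Theorem~\ref{t:CRX}, on commuting automorphisms, and Theorem~\ref{t:min}, the list of minimal rational surfaces. For imperfect fields the latter comes from the preprint \cite{BFSZ}.

Sections~\ref{s:top} and~\ref{s:conic} contain preliminaries. In Section~\ref{s:dich} we show that a closed connected solvable group preserves a marked conic or acts on a regular projective surface, and Section~\ref{s:aut} treats the second case. Section~\ref{s:B} describes the groups $B(C,L,H)$. The Main Theorem and its first two corollaries are proven in Section~\ref{s:all}, and Corollary~\ref{c:higher} in Appendix~\ref{s:app}.

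\section{The Zariski topology over an infinite field}\label{s:top}

Let $X$ be a geometrically integral $k$-variety with function field $F$. We identify $\Bir(X)$ with $\Aut_k(F)$. A \emph{family} parametrised by a $k$-variety $T$ is a $T$-isomorphism between two open subsets of $T\times X$ which both surject onto $T$. It defines a map $T(k)\to\Bir(X)$, $t\mapsto g_t$. A subset of $\Bir(X)$ is closed if its preimages under all these maps are closed. We call the family \emph{irreducible} if $T$ is integral and $T(k)$ is dense in $T$. Then $T$ is geometrically integral, so that products $(s,t)\mapsto g_sg'_t$ of irreducible families are irreducible.

Translations, inversion and the maps $g\mapsto[g,h]$ transform families into families, hence are continuous. As in \cite[\S2]{FH}, it follows formally that products of connected sets and derived subgroups of connected groups are connected, and that the closure of a solvable group is solvable of the same derived length. Thus the Borel subgroups are the maximal connected solvable subgroups.

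If $\bG$ is an algebraic group over a field $E$, a subgroup of $\bG(E)$ is called \emph{$E$-connected} if it is connected for the usual Zariski topology. Recall that the Zariski topology on a set of $E$-points does not change when $E$ is enlarged \cite[Lemma 5.2]{FH}.

\begin{lemma}\label{l:fam}
Every finite subset of a closed connected subgroup $G\subseteq\Bir(X)$ lies in an irreducible family with values in $G$.
\end{lemma}

\begin{proof}
The union $G'$ of the irreducible families in $G$ passing through the identity is a subgroup. For any family, the preimage of $G$ has finitely many irreducible components, and each of them is mapped into a single coset of $G'$. Hence $G'$ and $G\smallsetminus G'$ are closed, and $G'=G$. For a finite subset, take a product of families.
\end{proof}

Fix an algebraically closed field $\Omega$ of infinite transcendence degree over $F$.

\begin{lemma}\label{l:cont}
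\begin{enumerate}
\item For $u_1,\dots,u_r\in F$ and $k$-embeddings $\iota_1,\dots,\iota_r\colon F\to\Omega$, the map $\Bir(X)\to\Omega^r$, $g\mapsto(\iota_i(u_i\circ g))_i$, is continuous. In particular, points, centralisers and stabilisers of elements of $F$ are closed.
\item Let $k\subseteq E\subseteq E(V)\subseteq F$, where $V$ is a geometrically integral $E$-variety on which an $E$-group scheme $\bG$ of finite type acts faithfully. If $G\subseteq\Bir(X)$ preserves $E(V)$ and acts on it through $\bG(E)$, then $G\to\bG(E)$ is continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a family parametrised by $T$, the function $u_i(g_t(x))$ is regular at the generic point of $\{t\}\times X$ for each $t\in T(k)$. So $t\mapsto\iota_i(u_i\circ g_t)$ is the restriction of a regular function on an open subset of $T_\Omega$ containing $T(k)$.

(2) The $E$-embeddings $E(V)\to\Omega$ form a dense subset of $V(\Omega)$. Finitely many of them, $v_1,\dots,v_r$, therefore have trivial common stabiliser in $\bG(\Omega)$. The orbit map $\bG(\Omega)\to V(\Omega)^r$ is then a homeomorphism onto its image, and $g\mapsto(gv_i)_i$ is continuous on $G$ by (1).
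\end{proof}

If $A$ is a connected subgroup, then $F^A$ is algebraically closed in $F$: an element algebraic over $F^A$ has a closed stabiliser of finite index in $A$. Over algebraically closed fields, the following lemma is essentially in \cite[\S3]{RUS}.

\begin{lemma}\label{l:ab}
\begin{enumerate}
\item Assume that $X(k)$ is dense, and let $A\subseteq\Bir(X)$ be closed, connected and abelian, with $F^A=k$. Then $X$ is birational to a smooth connected commutative $k$-group $\bA$, in such a way that $A$ is a Zariski dense group of translations.
\item Let $\bA,\bA'$ be smooth connected commutative $k$-groups with dense $k$-points. The centraliser in $\Bir(\bA)$ of a Zariski dense subset of $\bA(k)$ is $\bA(k)$. A birational map conjugating $\bA(k)$ onto $\bA'(k)$ is an isomorphism of algebraic groups followed by a translation.
\end{enumerate}
\end{lemma}

\begin{proof}
(2) If $g$ commutes with a dense set of translations, then $x\mapsto g(x)-x$ is constant. If $g$ conjugates $\bA(k)$ onto $\bA'(k)$, the domains of $g$ and $g^{-1}$ are stable under these groups, so $g$ is an isomorphism of varieties. If moreover $g(0)=0$, then $g(a+x)=g(a)+g(x)$ for all $a\in\bA(k)$, hence identically.

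(1) For each irreducible family in $A$, consider the closure of the image of $(t,x)\mapsto(x,g_t(x))$. These irreducible subsets of $X\times X$ form a directed set, so there is a largest one, and it contains the graphs of all elements of $A$. If it were not $X\times X$, there would be a nonzero tensor $\sum a_i\otimes b_i\in F\otimes_kF$ with $\sum a_i\,g(b_i)=0$ for all $g\in A$. Since $F^A=k$, Artin's independence lemma excludes this.

So there is an irreducible family such that, for a general $o\in X(k)$, the map $\varphi\colon T\dashrightarrow X$, $t\mapsto g_t(o)$, is dominant and $g_s(\varphi(t))=g_t(\varphi(s))$. The coordinates of this last point belong to both subfields $k(T\times X)$ and $k(X\times T)$ of $k(T\times T)$. These subfields are linearly disjoint over $k(X\times X)$. Hence there is a symmetric rational map $m\colon X\times X\dashrightarrow X$ with $g_t(x)=m(\varphi(t),x)$. The map $(x,x')\mapsto(x,m(x,x'))$ is birational, because it becomes so after the base change $\varphi$. As the $g_t$ commute, $m$ is associative. Weil's theorem on birational group laws \cite[\S5.1]{BLR} now gives $\bA$. The general $g_t$ form a dense set of translations, so $A\subseteq\bA(k)$ by (2).
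\end{proof}

\begin{lemma}\label{l:pic}
Let $X$ be a regular projective rational surface. A closed connected subgroup $G$ of $\Bir(X)$ which is contained in $\Aut(X)$ acts trivially on $\Pic(X)$.
\end{lemma}

\begin{proof}
Let $D$ be very ample, and let $v_0,\dots,v_n$ be a basis of $V=H^0(X,D)\subseteq F$. An automorphism $g$ satisfies $g^*D\sim D$ if and only if the system
\[ w_i\,(v_j\circ g)=w_j\,(v_i\circ g),\qquad 0\le i,j\le n, \]
has a nonzero solution $w\in V^{n+1}$. Indeed, a solution shows that the class $D-g^*D$ is effective, and this class is orthogonal to the ample class $D+g^*D$. The existence of $w$ is the $k$-linear dependence of certain vectors whose entries are linear combinations of products $v_a(v_j\circ g)$. Since the $k$-embeddings $\iota\colon F\to\Omega$ define an injection $F\otimes_k\Omega\to\prod_\iota\Omega$, it is expressed by the vanishing of minors in the $\iota(v_a)\iota(v_j\circ g)$. By Lemma~\ref{l:cont}, the stabiliser $G_D$ of the class of $D$ is closed.

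In a family, $g_t^*D\cdot D$ is bounded, by generic flatness and noetherian induction. As $\Pic(X)$ is a lattice of signature $(1,\rho-1)$, the class $g_t^*D$ takes finitely many values. So an irreducible family in $G$ lies in one coset of $G_D$, and $G=G_D$ by Lemma~\ref{l:fam}.
\end{proof}

\section{Solvable groups preserving a conic fibration}\label{s:conic}

Until the appendix, $F=k(\p^2)$. A \emph{fibration} is a subfield $K\subseteq F$ of transcendence degree $1$ over $k$ which is algebraically closed in $F$. By the generalised L\"uroth theorem, $K=k(y)$. Its \emph{generic fibre} is the regular projective $K$-curve $C$ with function field $F$. We speak of a \emph{conic fibration} when $C$ is a smooth conic. A group \emph{preserves a marked conic} if it preserves a conic fibration and a closed point of degree at most $2$ of its generic fibre. This section gives criteria for that property.

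Let $C$ be a smooth conic over a field $K$ and let $\QQ$ be its quaternion algebra, so that $\Aut(C)=\QQ^*/K^*$. We recall a classical fact, with a proof that covers inseparable extensions.

\begin{lemma}\label{l:conic}
Let $L/K$ be a quadratic field extension. The set $C(L)\smallsetminus C(K)$ is in $\QQ^*$-equivariant bijection with the set of $K$-embeddings $L\to\QQ$. Hence $\Aut(C)$ is transitive on the closed points $P$ with residue field $L$, and the stabiliser of such a point is an extension of $\Aut(L/K)$ by $\T_L=L^*/K^*$.
\end{lemma}

\begin{proof}
Both sets are empty unless $\QQ\otimes L\simeq\operatorname{End}_L(V)$. In that case $C(L)$ is the set of lines $Lv\subseteq V$, and $Lv\notin C(K)$ if and only if $\QQ v=V$. Such a line defines an embedding $j$ by $j(\lambda)v=\lambda v$. Conversely, an embedding $j$ makes $\QQ$ a right $L$-vector space, which we can take as $V$, with the line $j(L)$. The rest follows from the Skolem--Noether theorem, since $j(L)$ is its own centraliser.
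\end{proof}

Note that $\T_L$ is the group of $K$-points of $\Res_{L/K}\Gm/\Gm$, where $\Res$ denotes Weil restriction. This algebraic group is an open subset of $\p^1_K$ and acts simply transitively on $C\smallsetminus P$.

\begin{lemma}\label{l:lin}
Let $M$ be a central simple $K$-algebra and $G\subseteq M^*/K^*$ a $K$-connected solvable subgroup. Assume that $M$ is a division algebra, or that $M=\operatorname{End}_K(V)$ and $G$ is irreducible. Then $G\subseteq L^*/K^*$ for a subfield $L\subseteq M$, which has degree $\dim V$ in the second case.
\end{lemma}

\begin{proof}
Let $\tilde G\subseteq M^*$ be the preimage of $G$. By the Lie--Kolchin theorem its derived group is unipotent. In a division algebra, it is therefore trivial. In the second case, its space of fixed vectors is nonzero and $\tilde G$-stable, so again it is trivial. Thus $\tilde G$ spans a commutative algebra, which is a field by the assumption.
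\end{proof}

In particular, a $K$-connected solvable subgroup of $\Aut(C)$ fixes a closed point of degree at most $2$ and acts trivially on its residue field.

\begin{lemma}\label{l:ker}
Let $G\subseteq\bp$ be a connected solvable group preserving a conic fibration $K$. If infinitely many elements of $G$ act trivially on $K$, then $G$ preserves a marked conic.
\end{lemma}

\begin{proof}
Let $G_1$ be the neutral component of $G\cap\Aut(C)$ for the Zariski topology over $K$. It is nontrivial and normal in $G$. Its fixed scheme in $C$ is nonempty by the above, has length at most $2$, and is $G$-stable. We are done unless it consists of two $K$-points. In that case, in suitable coordinates, the elements of $G$ have the form $(a(y)x^{\pm1},h(y))$. Those with exponent $+1$ are the ones commuting with $(\lambda x,y)$, where $\lambda\in k^*$ and $\lambda^2\ne1$. They form a closed subgroup of index at most $2$, so $G$ fixes both points.
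\end{proof}

\begin{lemma}\label{l:sub}
Let $\bA$ be a commutative $k$-group which is a rational surface.
\begin{enumerate}
\item If $\bA(k)$ preserves a conic fibration $k(y)$, then $y\colon\bA\to\p^1$ is a morphism, its fibre $\bS$ through $0$ is a rational subgroup of dimension $1$, and $\bS(k)$ acts trivially on $k(y)$.
\item If $\bA$ is not primitive, then $\bA(k)$ preserves a marked conic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The indeterminacy locus of $y$ is finite and $\bA(k)$-stable, hence empty. The fibres through the $k$-points are permuted transitively by $\bA(k)$. A general one is smooth and birational to a smooth conic with a $k$-point, so all of them are rational curves. The set $\bS(k)$ is the stabiliser of $\bS$ in $\bA(k)$, and it is dense in $\bS$. So $\bS$ is a subgroup. Finally, $\bS(k)$ preserves each of the infinitely many fibres $a+\bS$.

(2) Let $\bS$ be a rational subgroup of dimension $1$. The generic fibre of $\bA\to\bA/\bS$ is an $\bS$-torsor. Its regular completion becomes $\p^1$ over a separable extension, so it is a smooth conic. Now apply Lemma~\ref{l:ker}.
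\end{proof}

\section{Any connected solvable subgroup preserves a marked conic or is regularisable}\label{s:dich}

We call a subgroup of $\bp$ \emph{regularisable} if it acts by automorphisms on some regular projective model of $F$. This section is devoted to the following alternative.

\begin{proposition}\label{p:dich}
A closed connected solvable subgroup of $\bp$ preserves a marked conic or is regularisable.
\end{proposition}

We use the birational geometry of regular surfaces as in \cite[Chapter 9]{Liu} and \cite[\S2]{BFSZ}. Intersection numbers are computed over $k$. If $R$ is an integral curve, $h^0(\OO_R)$ divides the intersection number of $R$ with any divisor. The curve is \emph{exceptional} if $R^2<0$ and $K_X\cdot R<0$. It is then a projective line over $H^0(\OO_R)$, it satisfies $R^2=K_X\cdot R=-h^0(\OO_R)$, and it contracts to a regular point. Birational morphisms of regular projective surfaces are compositions of such contractions. A regular projective model $X\to\p^1$ of a fibration is \emph{relatively minimal} if its fibres contain no exceptional curve. The next lemma is a variant of the Lichtenbaum--Shafarevich uniqueness theorem.

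\begin{lemma}\label{l:model}
Let $X,X'$ be relatively minimal models of a fibration. If $X\dashrightarrow X'$ is not an isomorphism above a closed point $t\in\p^1$, then both fibres at $t$ are isomorphic to $\p^1_{k(t)}$. In particular, the stabiliser of a fibration which is not a conic fibration is regularisable.
\end{lemma}

\begin{proof}
Let $Y$ be a regular projective model dominating $X$ and $X'$, with the least Picard rank. By relative minimality, $Y\to X$ is not an isomorphism above $t$. So it contracts an exceptional curve $E$ above $t$, which $Y\to X'$ does not contract. Factor $Y\to X'$ into contractions. Since the image of $E$ in $X'$ is not exceptional, there is a first step, on a surface $Z$, at which the contracted curve $E'$ meets $E$.

Put $e=-E^2$ and $e'=-E'^2$ on $Z$. The number $E\cdot E'$ is a positive multiple of both, so $(E+E')^2\ge0$. By Zariski's lemma, $e=e'=E\cdot E'$ and the fibre $Z_t$ is $m(E+E')$ for some $m\geq1$. Then
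\[ -2me=K_Z\cdot Z_t=-2\chi(\OO_C)\deg t\ge-2\deg t. \]
As $e\ge\deg t$, we get $m=1$ and $e=\deg t$. Contracting $E'$ leaves the fibre $\p^1_{k(t)}$, which must be $X'_t$. The same argument applies to $X_t$.

If $C$ is not a smooth conic, no fibre is of this form. The relatively minimal model is then unique, and the stabiliser of the fibration acts on it.
\end{proof}

\begin{theorem}[{Cantat--Regeta--Xie \cite[Theorem B]{CRX}}]\label{t:CRX}
Let $W$ be an affine variety over an algebraically closed field of any characteristic. An irreducible algebraic subvariety of $\Aut(W)$ which contains the identity and whose elements commute generates an algebraic subgroup of $\Aut(W)$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{p:dich}]
Let $G\ne1$ be the group, and let $A$ be the closure of its last nontrivial derived subgroup. It is connected, abelian, normal and infinite. If $F^A\ne k$, then $F^A$ is a $G$-stable fibration, and we conclude by Lemma~\ref{l:ker} or Lemma~\ref{l:model}.

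Assume that $F^A=k$. By Lemma~\ref{l:ab}, $G\subseteq\bA(k)\rtimes\Aut_{\rm gp}(\bA)$ for a commutative group $\bA$ which is a rational surface. By Chevalley's theorem, $\bA$ is affine. Let $G_0$ be the image of $G$ in $\Aut_{\rm gp}(\bA)$.

For an irreducible family $(g_t)$ in $G$, the image of $g_t$ in $G_0$ is $x\mapsto g_t(x+a)-g_t(a)$. This rational map $T\times\bA\dashrightarrow\bA$ does not depend on $a\in\bA(k)$, and by varying $a$ we see that it is a morphism. The same holds for the inverse family. Hence each finite subset of $G_0$, or of one of its derived subgroups, lies in an irreducible family of automorphisms of $\bA$ with values in that group.

Let $A_0$ be the last nontrivial derived subgroup of $G_0$, with $A_0=1$ if $G_0=1$. By Theorem~\ref{t:CRX}, each such family in $A_0$ passing through the identity generates over $\kb$ a connected commutative linear algebraic group $\bH_i$ of automorphisms of $\bA_\kb$. The $\bH_i$ form a directed set, and their union contains $A_0$. Let $U$ be the union of their unipotent parts $U_i$. It is normalised by $G_0$ and by $\Aut(\kb/k)$.

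\smallskip
\emph{Case 1: $U\ne1$.} Let $Z$ be the reduced neutral component of the subgroup of $\bA_\kb$ fixed by $U$. By noetherianity, it is also the one for a single $U_i$. We have $Z\neq\bA_\kb$, and we claim that $Z\ne0$. If $\bA_\kb$ is not unipotent, then $Z$ contains its maximal torus, by rigidity. Otherwise $\bA_\kb\rtimes U_i$ is nilpotent, and $Z$ contains the last nontrivial term of the series $\bA_\kb\supseteq[U_i,\bA_\kb]\supseteq\cdots$.

So $\kb(\bA_\kb/Z)$ is a subfield of $\kb F$ of transcendence degree $1$, stable under $G\cdot\bA(k)$ and $\Aut(\kb/k)$. It contains the coefficients of the minimal polynomial over $F$ of each of its elements. Its intersection with $F$ therefore has transcendence degree $1$, and $G\cdot\bA(k)$ preserves a fibration. If it is a conic fibration, Lemmas~\ref{l:sub}(1) and~\ref{l:ker} apply to $G\cdot\bA(k)$. If not, Lemma~\ref{l:model} applies.

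\smallskip
\emph{Case 2: $U=1$.} The $\bH_i$ are tori acting faithfully on a surface, so their union is a torus $\bH$. We claim that $G_0\subseteq\bH$. Otherwise $G_0$ is not abelian and $A_0\subseteq[G_0,G_0]$. By the Lie--Kolchin theorem, $A_0$ acts unipotently on the tangent space at $0$, hence on every $\OO_{\bA,0}/\mathfrak m^n$. Its elements are also semisimple, so $A_0=1$, a contradiction.

Thus $G$ lies in the algebraic group $\bA_\kb\rtimes\bH$. It preserves a finite-dimensional subspace which generates $k[\bA]$, so it acts on a projective completion of $\bA$. It also acts on the normalisation, and on its minimal resolution \cite{Lip}.
\end{proof}

\section{Connected solvable groups of automorphisms of rational surfaces}\label{s:aut}

We now treat the second case of Proposition~\ref{p:dich}.

\begin{proposition}\label{p:aut}
A regularisable closed connected solvable subgroup of $\bp$ preserves a marked conic, or is conjugate to a subgroup of a group of family $(2)$ or $(3)$.
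\end{proposition}

The following result is the outcome of the minimal model program. It is due to Iskovskikh \cite{Isk} for perfect fields, and to Bernasconi, Fanelli, Schneider and Zimmermann \cite[Theorem C]{BFSZ} in general.

\begin{theorem}\label{t:min}
Let $X$ be a regular projective rational surface over a field.
\begin{enumerate}
\item There is a birational morphism from $X$ to $\p^2$, to a Hirzebruch surface $\F_n$, or to a regular surface of Picard rank $1$ which is a quadric in $\p^3$ or a del Pezzo surface of degree $6$ or $5$.
\item If $X\to\p^1$ is a relatively minimal model of a conic fibration, then $X$ is a Hirzebruch surface, or the blow-up of $\p^2$ at a point of degree $4$, fibred by the conics through that point, or the blow-up of a regular quadric of Picard rank $1$ at a point of degree $2$, fibred by the planes through that point.
\end{enumerate}
\end{theorem}

These surfaces need not be smooth, so we determine their automorphisms directly. For a quadratic extension $\ell/k$, let $Q_\ell\subseteq\p(k\oplus k\oplus\ell)$ be the quadric $x_0x_1=\Nm(z)$. Write $\bar z=\operatorname{tr}(z)-z$. The map
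\[ (z_0:z_1)\longmapsto(\Nm z_0:\Nm z_1:\bar z_0z_1) \]
identifies $\Res_{\ell/k}\p^1$ with the smooth locus of $Q_\ell$. Over $\kb$, this locus is $\p^1\times\p^1$ or a quadratic cone without its vertex.

\begin{lemma}\label{l:quad}
A regular rational quadric of Picard rank $1$ is isomorphic to some $Q_\ell$, and $\Aut(Q_\ell)=\PGL_2(\ell)\rtimes\Aut(\ell/k)$.
\end{lemma}

\begin{proof}
A smooth $k$-point splits off a hyperbolic plane from the quadratic form. The remaining binary form is anisotropic, because a line on the quadric would have self-intersection $0$. So it is a multiple of a norm form.

The maps $z\mapsto\lambda z+\mu$ and $z\mapsto1/z$ are linear on $Q_\ell$, and they generate $\PGL_2(\ell)$, which is $3$-transitive on $Q_\ell(k)=\p^1(\ell)$. Every automorphism is linear, since $\OO(2)$ is anticanonical and the Picard group is torsion-free. One that fixes $0,1,\infty$ is given by a $k$-linear map of $\ell$ preserving $1$ and $\Nm$. Such a map preserves minimal polynomials, so it lies in $\Aut(\ell/k)$.
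\end{proof}

The next lemma describes two of Iskovskikh's links. We need them at every rational point.

\begin{lemma}\label{l:link}
Let $X$ be a regular rational del Pezzo surface of Picard rank $1$ and degree $d\in\{5,6\}$. Let $Y\to X$ be the blow-up of any $o\in X(k)$, with exceptional curve $E$.
\begin{enumerate}
\item If $d=6$, there is an exceptional curve $R\sim-K_X-3E$. It contracts to a point $p$ of degree $3$ on some $Q_\ell$, and $E$ maps isomorphically onto a plane section through~$p$.
\item If $d=5$, there is an exceptional curve $R\sim-2K_X-5E$. It contracts to a point $p$ of degree $5$ on $\p^2$, and $E$ maps isomorphically onto a conic through $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $d$ is squarefree, $\Pic(X)=\Z K_X$. Let $R\sim-aK_X-mE$ be an integral curve with $m>0$. By adjunction, the inequalities $\chi(\OO_R)\le h^0(\OO_R)\le R\cdot E=m$ give
\begin{equation}\label{e:mult}
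m(m-3)\le a(a-1)d.
\end{equation}

If $d=6$, then $h^0(-K_X)\ge7$, so some anticanonical curve has multiplicity $m\ge3$ at $o$. It is integral, so $m=3$ by \eqref{e:mult}. Its strict transform satisfies $R^2=K_Y\cdot R=-3$.

If $d=5$, anticanonical curves have $m\le2$, because $m=3$ would give an exceptional curve with $R^2=-4$ and $K_Y\cdot R=-2$. As $h^0(-2K_X)\ge16$, some member of $|-2K_X|$ has $m\ge5$. It is therefore integral, and $m=5$ by \eqref{e:mult}. Here $R^2=K_Y\cdot R=-5$.

Contracting $R$ gives a surface of Picard rank $1$ and degree $8$, respectively $9$, which Theorem~\ref{t:min} identifies. Since $E\cdot R=\deg p$, the image of $E$ is regular at $p$. Its self-intersection is $2$, respectively $4$.
\end{proof}

\begin{lemma}\label{l:six}
If $d=6$, the group scheme $\mathbf{Aut}_X$ has a smooth connected commutative subgroup $\bA$ with an open orbit isomorphic to $\bA$, such that $\bA(k)$ has finite index in $\Aut(X)$.
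\end{lemma}

\begin{proof}
We first pass to a suitable finite Galois extension $k'/k$. The surface $X'=X_{k'}$ is still a regular del Pezzo surface.

Suppose that $\ell/k$ is separable, and take $k'=\ell$. The quadric becomes $\p^1\times\p^1$, and $p$ remains a point of degree $3$. The fibre through $p$ of the first projection has a strict transform which is exceptional, of self-intersection $-3$, and disjoint from $E$. Contracting it on $X'$ gives a surface of degree $9$. So $X'$ is the blow-up of $\p^2$ at a point $q$ of degree $3$. This point is not on a line, as $-K_{X'}$ is ample. Restriction to $q$ therefore identifies $H^0(\OO_{\p^2}(1))$ with $k'(q)$. The subgroup of $\PGL_3$ inducing the identity on $q$ is $\bA'=\Res_{k'(q)/k'}\Gm/\Gm$.

Suppose that $\ell/k$ is inseparable. Then the characteristic is $2$, so $k(p)/k$ is separable, and we take for $k'$ its Galois closure. Now $p$ splits into rational points $p_1,p_2,p_3$, with exceptional curves $R_1,R_2,R_3$. Let $M$ be the hyperplane class, so that $E\sim M-R_1-R_2-R_3$. The tangent plane section at $p_1$ is integral. Its strict transform $D\sim M-2R_1$ is exceptional and disjoint from $E$. Contracting $D$ on $X'$ gives a del Pezzo surface of degree $8$ and Picard rank $2$, which is $\F_0$ or $\F_1$ by Theorem~\ref{t:min}. The classes $M-R_1-R_2$ and $M-R_1-R_3$ are orthogonal to $D$ and $E$, and span an even unimodular lattice. So $X'$ is the blow-up of $\p^1\times\p^1$ at a point $q$ of degree $2$. Both projections of $q$ have degree $2$, as $-K_{X'}$ is ample. The subgroup of $\PGL_2\times\PGL_2$ inducing the identity on $q$ is $\bA'=(\Res_{k'(q)/k'}\Gm/\Gm)^2$.

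In both cases $\bA'$ acts on $X'$, simply transitively on an open subset. The group $\Aut(X')$ acts on $\Pic(X')$ through a finite group, and the kernel of this action descends along the blow-up of $q$. So $\bA'(k')$ has finite index in $\Aut(X')$. Hence $\bA'$ is the neutral component of the Zariski closure of $\Aut(X')$ in $\mathbf{Aut}_{X'}$. It is Galois stable, and descends to a subgroup $\bA$. The open orbit is an $\bA$-torsor, and it is trivial because $X(k)$ is dense.
\end{proof}

\begin{lemma}\label{l:five}
If $d=5$, then $\Aut(X)$ is finite.
\end{lemma}

\begin{proof}
For smooth $X$ this is classical, so assume that $X$ is not smooth. Then, for every $o\in X(k)$, the point $p$ of Lemma~\ref{l:link} is purely inseparable, and the characteristic is $5$. Since $X(k)$ is dense, it is enough to show that each $g\in\Aut(X)$ fixes $o$.

Suppose that $o'=g(o)\ne o$. As $R$ has no $k$-point, $o'$ is a point of $\p^2$ outside the conic $\Delta\simeq E$. Choose affine coordinates with $\Delta=\{(t,t^2)\}$ and $o'=(u,v)$, so that $v\ne u^2$. Let $p$ be given by $t=\theta$, of degree $5$ over $k$. The projection from $o'$ sends $p$ to
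\[ \theta'=\frac{\theta^2-v}{\theta-u}, \]
which also has degree $5$. The cone over $\theta'$ with vertex $o'$ is an integral quintic, of multiplicity $5$ at $o'$ and regular elsewhere.

Let $\Sigma$ be its strict transform on the blow-up of $X$ at $o$ and $o'$, with exceptional curves $E$ and $E'$. The class of a line is $-K_X-2E$, so
\[ \Sigma\sim-3K_X-5E-5E',\qquad\Sigma^2=-5. \]
Thus $\Sigma$ is the only curve in its class, and it does not change when the roles of $o$ and $o'$ are exchanged. It meets $E'$ at $\theta'$. It meets $E\simeq\Delta$ at the image of $p$ under the involution of $\Delta$ with centre $o'$. So the pairs $(E,\Sigma\cap E)$ and $(E,R\cap E)$ are isomorphic. By symmetry, $(E',\Sigma\cap E')$ is isomorphic to $(E',g(R)\cap E')$, hence to $(E,R\cap E)$.

This means that $\theta'=(a\theta+b)/(c\theta+e)$ with $a,b,c,e\in k$. Clearing denominators gives a relation of degree at most $3$ in $\theta$, which must hold identically. So $(t^2-v)/(t-u)$ is a homography, and $v=u^2$. This is a contradiction.
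\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:aut}]
By Lemma~\ref{l:pic}, the group $G$ preserves every exceptional curve. So we may assume that it acts on one of the surfaces $X$ listed in Theorem~\ref{t:min}(1), and trivially on $\Pic(X)$. By Lemma~\ref{l:sub}(2), we are done whenever $G$ is a group of translations of a rational commutative group, primitive or not. We use Lemmas~\ref{l:cont}(2) and~\ref{l:lin} throughout.

If $X=\F_n$ with $n\ge1$, then $G$ preserves the ruling and the negative section. If $X=\p^1\times\p^1$, it preserves the second projection and a point of degree at most $2$ of the first factor. In both cases it preserves a marked conic.

Let $X=\p^2$. If $G$ fixes a $k$-point, it acts on $\F_1$. If it is irreducible, it lies in $\Res_{m/k}\Gm/\Gm$ for a cubic field $m$. Otherwise it preserves a line, on which it acts through some $\ell^*/k^*$, and then $G\subseteq\Aff_1(\ell)$.

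If $X=Q_\ell$, then $G$ is a $k$-connected subgroup of $\Res_{\ell/k}\PGL_2\rtimes\Aut(\ell/k)$, by Lemma~\ref{l:quad}. Hence it is an $\ell$-connected subgroup of $\PGL_2(\ell)$. Up to conjugation, it lies in $\Aff_1(\ell)$, or in $\Res_{\ell/k}(\Res_{m/\ell}\Gm/\Gm)$ for a quadratic extension $m/\ell$.

In degree $6$ we have $G\subseteq\bA(k)$ by Lemma~\ref{l:six}. In degree $5$ we have $G=1$ by Lemma~\ref{l:five}.
\end{proof}

\section{The groups $B(C,L,H)$}\label{s:B}

Let $(C,L)$ be a marked conic. The map $\pi\colon N(C,L)\to\Gamma(C,L)$ is continuous by Lemma~\ref{l:cont}(2). We show here that connected subgroups lift through it.

\begin{proposition}\label{p:B}
If $H$ is a $k$-connected subgroup of $\Gamma(C,L)$, then $\pi^{-1}(H)^\circ$ contains $I$ and maps onto $H$.
\end{proposition}

Let $\Lambda\to\p^1$ be the normalisation of $\p^1$ in $L$. We lift $H$ first to $\Lambda$ and then to $C$.

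\begin{lemma}\label{l:liftL}
Assume that $H\ne1$. There are a smooth connected $k$-group $\bH$, acting compatibly on $\Lambda$ and $\p^1$, and a dense subgroup $\tilde H\subseteq\bH(k)$ which maps onto $H$.
\end{lemma}

\begin{proof}
Suppose first that $L$ embeds in $\kb\otimes_kK$. Since $L/K$ is normal, it is an $H$-stable $K$-subspace. Its reduced echelon basis with respect to a $k$-basis of $\kb$ has coefficients in $K^H=k$. So $L=\ell(y)$ with $[\ell:k]\le2$, and we can take $\tilde H=H$.

Otherwise $\Lambda$ is geometrically integral. Consider the algebraic group of compatible pairs of automorphisms of $\Lambda$ and $\p^1$. The geometric points of the kernel of its projection to $\PGL_2$ form the group $\Aut(L/K)$, so they are rational. Let $H'$ be the group of its $k$-points above $H$, and let $\bH$ be the neutral component of the closure of $H'$. Then $\bH$ maps onto the closure of $H$, so $H'\subseteq\bH(k)\cdot\Aut(L/K)$. Take $\tilde H=H'\cap\bH(k)$.
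\end{proof}

\begin{lemma}\label{l:liftC}
Assume that $C(K)=\emptyset$ and $H\ne1$. Let $X\to\p^1$ be a relatively minimal model of $C$. There is a commutative $k$-group $\bA$ acting on $X\to\p^1$, with an open orbit isomorphic to $\bA$, such that $H$ lies in the image of $\bA(k)$.
\end{lemma}

\begin{proof}
The surface $X$ is one of the last two in Theorem~\ref{t:min}(2). Its automorphisms preserve the fibration and the contraction. Let $J\subseteq\bp$ be the stabiliser of $K$.

\smallskip
\emph{Step 1. The subgroup $\Aut(C)\cdot\Aut(X)$ has index at most $2$ in $J$.} We use a classical class number argument for quaternion orders. Let $U\subseteq\p^1$ be the open set over which $X$ is smooth. It is $J$-stable by Lemma~\ref{l:model}. The surface $X$ is defined by a quadratic form $\OO^3\to\OO(1)$ or $\OO^2\oplus\OO(-1)\to\OO$ on $\p^1$. The even Clifford algebra $\RR$ of this form is an order in the division algebra $\QQ$. Over $U$ it is the Azumaya algebra whose Severi--Brauer scheme is $X_U$. As a vector bundle, $\RR/\OO$ is $\OO(-1)^3$ or $\OO\oplus\OO(-1)^2$. Hence $\chi(\RR)>0$.

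An element $g\in J$ acts semilinearly on $\QQ$, and $g\RR$ is another Azumaya order over $U$. Maximal orders over a discrete valuation ring are conjugate \cite[Theorem 18.7]{Rei}. So $(g\RR)_t=q_t^{-1}\RR_tq_t$ for each closed point $t\in U$, with $q_t=1$ for almost all $t$. The element $q_t$ is unique up to $K^*\RR_t^*$. The parity of
\[ \delta=\sum_{t\in U}\deg(t)\,v_t(\Nrd q_t) \]
therefore defines a homomorphism $J\to\Z/2$.

Let $g$ be in its kernel. After rescaling $q_t$ at one rational point, we have $\delta=0$. Let $\mathcal M\subseteq\QQ$ be the lattice with stalks $\RR_tq_t$ for $t\in U$ and $\RR_t$ elsewhere. Then $\chi(\mathcal M)=\chi(\RR)-2\delta>0$, so $\mathcal M$ has a nonzero section $s$, which is invertible in $\QQ$. The inclusion $\RR s\subseteq\mathcal M$ is an equality, as both sides have the same Euler characteristic. Thus $sg$ preserves $\RR|_U$ and is an automorphism of $X_U$. By Lemma~\ref{l:model}, $sg\in\Aut(X)$.

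\smallskip
\emph{Step 2. Construction of $\bA$.} Since $H$ is infinite, so is $\Aut(X)$, by Step 1. Suppose that $X$ is the blow-up of $\p^2$ at a point $p$ of degree $4$; this point is not on a line. A matrix $g$ inducing the identity on $p$ has an eigenvalue $\lambda\in k(p)$ at $p$. Its minimal polynomial $\mu$ satisfies $\mu(g)=0$, because $\ker\mu(g)$ contains $p$. So $\deg\mu$ divides $3$ and $4$, and $g$ is scalar. Then $\Aut(X)$ would be finite.

Hence $X$ is the blow-up of $Q_\ell$ at a point $p$ of degree $2$. This point is in the smooth locus, since the general plane section through it is smooth. It corresponds to a morphism $\operatorname{Spec}(\ell\otimes k(p))\to\p^1_\ell$, which is a closed immersion because $p$ is not rational. The subgroup of $\PGL_{2,\ell}$ inducing the identity on this subscheme of length $2$ is commutative, and simply transitive on its complement. Let $\bA$ be its Weil restriction. It acts on $X$ with an open orbit, which we identify with $\bA$. By Lemma~\ref{l:quad}, $\bA(k)$ has finite index in $\Aut(X)$.

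\smallskip
\emph{Step 3. The group $H$ lifts.} Let $\bS'$ be the image of $\bA$ in $\PGL_2$. By Step 1 and connectedness, $H\subseteq\bS'(k)$. Let $h\in H$, and let $t_0\in U$ be the image of $0\in\bA$. The map $h$ lifts to a birational map of $X$, and the fibre at $t_0$ has a $k$-point. By the Lang--Nishimura lemma, the fibre at $h(t_0)$ has one too. This fibre is a smooth conic meeting the open orbit, so it contains some $a\in\bA(k)$. As $\bS'$ acts freely on the orbit of $t_0$, the image of $a$ is $h$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:B}]
The group $I$ is connected: if $q\in\QQ^*$ represents one of its elements, the family $t\mapsto1-t+tq$, defined where this is invertible, joins it to the identity. So we may assume that $H\ne1$. If $L=K$, then $\pi^{-1}(H)=\Aff_1(K)\rtimes H$ is connected. Assume from now on that $L\ne K$.

If $C(K)\ne\emptyset$, we identify $C$ with the projective line of the $K$-vector space $L$, in such a way that $P$ is the fixed point of $L^*/K^*$. Then
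\begin{equation}\label{e:split}
N(C,L)=\T_L\rtimes\{\sigma\in\Aut_k(L),\ \sigma(K)=K\}.
\end{equation}
The group $\bH$ of Lemma~\ref{l:liftL} acts on the ruled surface associated with the direct image of $\OO_\Lambda$. So $\tilde H$ is a connected subgroup of $N(C,L)$ which maps onto $H$.

If $C(K)=\emptyset$, take $\bA$ as in Lemma~\ref{l:liftC} and $\bS\subseteq\bA$ as in Lemma~\ref{l:sub}(1). Let $W$ be the group of pairs $(a,\sigma)\in\bA(k)\times\tilde H$ having the same image in $\PGL_2(k)$. It maps onto $\tilde H$ with kernel $\bS(k)$. The geometric points of its closure form an extension of $\bH(\kb)$ by $\bS(\kb)$, so $W$ is irreducible.

Embed $L$ in $\QQ$ by means of $P$, and write $L=K(\theta)$. For $(a,\sigma)\in W$, the elements $\theta_1=a(\theta)$ and $\theta_2=\sigma(\theta)$ of $\QQ$ have the same reduced trace and norm. Hence, for every $z\in\QQ$,
\[ s:=\theta_2z-z\bar\theta_1\qquad\text{satisfies}\qquad\theta_2s=s\theta_1. \]
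If $s\ne0$, the transformation $sa$ maps $\theta$ to $\sigma(\theta)$, so it belongs to $\pi^{-1}(H)$. At the neutral element of $W$ it belongs to $I$. For fixed $z$, these transformations form a family on the open set $\Nrd s\ne0$ of the closure of $W$, because $\bA$ acts algebraically on $\RR|_U$ and $\bH$ on $\Lambda$. Since $\theta_2$ is not central, the $K$-linear map $z\mapsto s$ is never zero. So we can choose $z$ such that this open set contains both the neutral element and any given element of $W$. This joins $I$ to a lift of any given element of $H$.
\end{proof}

\section{All Borel subgroups of $\bp$}\label{s:all}

It remains to compare the groups of the three families. For a marked conic $(C,L)$, let $I_0=\T_L$ if $L\ne K$, and let $I_0\subseteq\Aff_1(K)$ be the group of translations if $L=K$. In both cases $I_0$ is the group of $K$-points of a commutative group which is open in $\p^1_K$ and simply transitive on $C\smallsetminus P$. In particular, $P$ is the only closed point of $C$ preserved by $I_0$.

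\begin{lemma}\label{l:unique}
The only fibration preserved by $I_0$ is $K$.
\end{lemma}

\begin{proof}
Let $k(y')$ be another one. Then $y'$ is a nonconstant function on $C$. Choose a point $c\in(C\smallsetminus P)(\bar K)$ with $y'(c)\in k$. The nonconstant rational function $r(t)=y'(tc)$ on $\p^1_{\bar K}$ takes its values in $\p^1(k)$ for all $t\in I_0$, hence at $t=y^n$ for large $n$. Extend the $y$-adic valuation to $\bar K$. The sequence $r(y^n)$ converges. Distinct points of $\p^1(k)$ have distinct reductions, so this sequence is eventually constant. This is impossible, as $r$ is nonconstant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The listed groups are connected and solvable. Let $G$ be a closed connected solvable group. If $G\subseteq N(C,L)$, then $\pi(G)$ is $k$-connected and solvable. For dimension reasons it lies in a Borel subgroup $H$ of $\Gamma(C,L)$, and then $G\subseteq B(C,L,H)$. By Propositions~\ref{p:dich} and~\ref{p:aut}, every connected solvable group is therefore contained in a conjugate of a listed group.

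Now let $B\subseteq B'$ be two conjugates of listed groups. We must show that they are equal and have equivalent data.

\smallskip
\emph{They belong to the same family.} A group of family (3) preserves no conic fibration, by Lemma~\ref{l:sub}(1). Neither does $\Aff_1(\ell)$: the same lemma would give a curve $\bS\subseteq\Res_{\ell/k}\Ga$ such that $\bS(k)$ is a nonzero $\ell^*$-stable subgroup of $\ell$. So if $B'$ is of family (1), so is $B$.

An abelian subgroup of $\Aff_1(\ell)$ consists of translations or is conjugate into $\ell^*$. In the first case it preserves all pencils of parallel lines. In the second, it preserves the pencil of lines through $0$ and the fibration defined by the norm. By Lemma~\ref{l:unique} and the previous paragraph, it is neither a group $I_0$ nor a group of family (3). So if $B'$ is of family (2), so is $B$.

If $B'$ is of family (3), it is abelian, so $B$ is not of family (2). If $B$ were of family (1), then $B'$ would centralise $I_0$ and so preserve the conic fibration $K$. Hence $B$ is of family~(3).

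\smallskip
\emph{Family $(1)$.} Since $I_0\subseteq B\subseteq B'$, both groups are attached to the same fibration and the same point $P$. By Proposition~\ref{p:B}, their Borel subgroups $H,H'$ of $\Gamma(C,L)$ are $\pi(B)$ and $\pi(B')$. So $H\subseteq H'$, whence $H=H'$ and $B=B'$. This also shows that a conjugating map induces an element of $\PGL_2(k)$ carrying one triple to the other. Conversely, such an element lifts to an isomorphism of the conics, which can be chosen to match the marked points by Lemma~\ref{l:conic}.

\smallskip
\emph{Family $(3)$.} By Lemma~\ref{l:ab}(2), $B$ is its own centraliser. So $B=B'$, and the two algebraic groups are isomorphic by the same lemma.

\smallskip
\emph{Family $(2)$.} Write $B=\Aff_1(\ell)$ and $B'=g\Aff_1(\ell')g^{-1}$. Their derived groups are abelian and their own centralisers, so they coincide. By Lemma~\ref{l:ab}(2), we may assume that $g$ is an automorphism of the algebraic group $\Ga^2$. Taking stabilisers of $0$ gives $\ell^*\subseteq g\ell'^*g^{-1}$. As $\ell^*$ is its own centraliser, this is an equality, and $B=B'$. Finally, the differential of $g$ at $0$ conjugates the $k$-algebra $\ell'$ onto $\ell$.
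\end{proof}

\begin{remark}\label{r:prim}
Applying Propositions~\ref{p:dich} and~\ref{p:aut} to $\bA(k)$ shows that a primitive group is one of the commutative groups met in the proof of the latter: $\Res_{m/k}\Gm/\Gm$ with $m/k$ cubic, $\Res_{\ell/k}(\Res_{m/\ell}\Gm/\Gm)$ with $m/\ell$ and $\ell/k$ quadratic, or the group of Lemma~\ref{l:six}. If $k$ has no inseparable extension of degree $2$ or $3$, these are tori. Since tori of dimension at most $2$ are rational \cite[\S4.9]{Vos}, a two-dimensional torus is primitive exactly when it has no one-dimensional subtorus.

Other primitive groups do occur. If $m/k$ is purely inseparable of degree $3$, then $\Res_{m/k}\Gm/\Gm$ is unipotent. A rational subgroup of dimension $1$ would act on $\p^1$, and would be $\Ga$ by Lemma~\ref{l:lin}. There is no such subgroup, because the units of $m[t]$ are constant. So $m^*/k^*$ is a Borel subgroup of exponent $3$.
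\end{remark}

\begin{proof}[Proof of Corollary~\ref{c:closed}]
Families (2) and (3) are empty, and $C\simeq\p^1_K$ by Tsen's theorem. The case $L=K$ gives $\mathcal B_2$. Otherwise $\Lambda\to\p^1$ is a double cover, and we use \eqref{e:split}.

If $\Lambda$ has positive genus, only finitely many of its automorphisms preserve the pencil. So $H=1$, and the Borel subgroup is $\T_L$, which is its own centraliser in $\ker\pi$ and hence closed in it. The pencil is unique in genus at least $2$, and unique up to translation in genus $1$. So the conjugacy class corresponds to the isomorphism class of $\Lambda$.

In genus $0$, the covers are those of the table, up to coordinate changes. The second factor in \eqref{e:split} is $\PGL_2(k)$ for the inseparable cover, $\{s+\mu\}$ for $y=s^2+s$, and $\{\lambda s^{\pm1}\}$ in characteristic $\neq2$. This gives the three groups. The derived lengths follow by computing commutators. For instance, the derived group in the second line contains the translations of $s$ and the classes of $(\lambda s+1)/(s+1)$ in $\T_L$, and these do not commute.
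\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:real}]
Family (3) is empty, and family (2) consists of $\Aff_1(\C)$. A group of family (1) is abelian if $H=1$. It is not abelian if $H\neq1$: this is clear for $L=K$, and otherwise an element centralising $\T_L$ fixes all the $\operatorname{tr}(\lambda)^2/\Nm(\lambda)$ with $\lambda\in L^*$, which generate $K$.

So we count the triples with $H\ne1$. Write $L=K(\sqrt f)$. By Theorem~\ref{t:min}(2), up to the action of $\PGL_2(\R)$, the conic $C$ is $\p^1_K$ or $u^2+v^2=y$.

Let $C=\p^1_K$. The branch locus of $L$ has at most two complex points. For $f=\pm1$ we have $\Gamma(C,L)=\PGL_2(\R)$, and $H$ is conjugate to $\Aff_1(\R)$ or $\C^*/\R^*$. This gives four classes. The cases $f=y$, $f=1+y^2$ and $f=-1-y^2$ give one class each.

For the second conic, $H$ must be $\{y\mapsto\lambda y,\ \lambda>0\}$, so $f\in\{-1,y,-y\}$. Only the first two of these fields split $C$. The total is $1+4+3+2=10$.
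\end{proof}

\appendix

\section{Nonconjugate Borel subgroups of $\Bir(\p^n_k)$}\label{s:app}

Over any infinite field, smooth hyperelliptic curves of different genera give nonconjugate Borel subgroups $\T_L$ of $\bp$. So Corollary~\ref{c:higher} follows by induction from the next result. Here $K=k(\p^{n-1})$ and $F=K(x)=k(\p^n)$.

\begin{proposition}
For $n\geq 2$, the map $B\mapsto\Aff_1(K)\rtimes B$ induces an injection from the conjugacy classes of Borel subgroups of $\Bir(\p^{n-1}_k)$ to those of $\Bir(\p^n_k)$.
\end{proposition}

\begin{proof}
Let $G$ be a closed connected solvable group containing $\Aff_1(K)$. Let $A$ be the closure of its last nontrivial derived subgroup, and set $E=F^A\ne F$. The field $E$ is $G$-stable and algebraically closed in $F$. The extension $F/E$ is separable, as $E$ is a field of invariants. We claim that $E=K$.

Suppose that some $u(x)\in E$ is not in $K$. Then $u(x+c)\in E$ for all $c\in K$. Let $\iota\colon F\to\Omega$ be an $E$-embedding, and let $u^\iota$ be obtained by applying $\iota$ to the coefficients of $u$. We have $u(x+c)=u^\iota(\iota x+\iota c)$ for all $c\in K$. If $\iota$ were not the identity on $K$, the pairs $(c,\iota c)$ would form a $k$-subspace spanning $\Omega^2$, hence a Zariski dense subset, and $u$ would not depend on $x$. So $K$ is algebraic over $E$. Then $K(u)\subseteq E$ and $E=F$, a contradiction. Hence $E\subseteq K$.

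Suppose that $E\ne K$. Irreducible families in $A$ give, by base change, families of transformations of the function field $F\otimes_E\bar E$ over $\bar E$. So the image of $A$ there is connected, and its field of invariants is $\bar E$. By Lemma~\ref{l:ab}, this function field is that of a commutative $\bar E$-group, on which each element of $\Aff_1(K)$ acts by a group automorphism followed by a translation. The fixed scheme of such a map is a fibre of a homomorphism, so it is either smooth or nowhere reduced. Now take $w$ in a separating transcendence basis of $K/E$, and general $\alpha,\beta\in k$. The fixed scheme of
\[ x\longmapsto x+(w-\alpha)(w-\beta)^2 \]
is generically reduced along $w=\alpha$, and nonreduced along $w=\beta$. This contradiction proves the claim.

Thus $G$ preserves $K$. Since $\Aff_1(K)$ is a maximal subgroup of the nonsolvable group $\PGL_2(K)$, and is its own normaliser there, we get $G=\Aff_1(K)\rtimes\bar G$ with $\bar G\subseteq\Bir(\p^{n-1}_k)$ solvable. Irreducible families in $G$ induce families on $\p^{n-1}$, so $\bar G$ is connected. If $G$ contains $\Aff_1(K)\rtimes B$, it follows that $\bar G=B$. So $\Aff_1(K)\rtimes B$ is a Borel subgroup. By the claim, a map conjugating two such groups preserves $K$, and it therefore conjugates their images in $\Bir(\p^{n-1}_k)$.
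\end{proof}

\end{document}
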